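\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\vt{\vartheta}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\R{\mathbb R}
\def\cD{\mathcal D}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cR{\mathcal R}
\def\cU{\mathcal U}
\def\sa{\mathsf a}
\def\sd{\mathsf d}
\def\jx{\langle x\rangle}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\fp}{fp}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[The Heat Trace on Conic Manifolds for Complex Time]
{On the Heat Trace Expansion on Conic Manifolds up to the Boundary of the Sector of Holomorphy}
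\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Heat trace asymptotics, wave trace, noncommutative residue, cone operators}

\begin{abstract}
Let $A$ be an elliptic cone differential operator of order $m$ and $P$ a cone pseudodifferential operator. Gil and Loya expanded $\Tr Pe^{-tA}$ as $t\to0^+$ and expressed the logarithmic terms by residue traces. We show that under their hypotheses the expansion holds for complex $t$, up to distance $K|t|^{m/(m-1)}\log(1/|t|)$ from the boundary of the largest sector allowed by the principal symbol, and that this range is optimal. The result extends to systems and to all domains that satisfy the condition of Gil, Krainer and Mendoza up to the edges of the spectral sector. For selfadjoint $A$ we obtain the full expansion of the wave trace at time zero, with the residue traces among its coefficients.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
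\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $A$ be a positive elliptic operator of order $m$ on a closed manifold, and let $P$ be a classical pseudodifferential operator. The noncommutative residue of Wodzicki \cite{Wo} and Guillemin \cite{Gu} is a multiple of the coefficient of $\log t$ in $\Tr Pe^{-tA}$. It also appears in a finer object, the singularity at $s=0$ of the wave trace $\Tr Pe^{-isA^{1/m}}$, cf.\ \cite{Ho,DG,Iv}. For real $t$ the heat trace averages the spectrum of $A^{1/m}$ near $\mu$ over an interval of length comparable to $\mu$, whereas the wave trace averages it over an interval of fixed length. The heat trace reaches this resolution only when $t$ tends to $0$ tangentially to the imaginary axis. In this paper we extend the heat trace expansion for cone operators to that range of $t$.

Let $M$ be a compact $n$-manifold with boundary defining function $x$. Building on \cite{Gi,Lo}, Gil and Loya \cite{GL} expanded $\Tr Pe^{-tA}$ as $t\to0^+$ for $P\in x^{-p}\Psi_b^{m'}(M)$, $p<m$, and for a parameter-elliptic $A\in x^{-m}\Diff_b^m(M)$ on its minimal domain. They identified the logarithmic terms with the functionals $\Tr_{\partial,\sigma}$, $\Tr_\sigma$, $\Tr_\partial$ of Melrose and Nistor \cite{MN} and Schrohe \cite{Sc}. Later they allowed $A$ to be pseudodifferential \cite{GL2}. For multiplication operators $P$, Gil, Krainer and Mendoza treated stationary domains \cite{GKM2} and then general ones \cite{GKM3}. All these works expand the resolvent in closed sectors that avoid the spectrum of the principal symbol, so they control the heat trace for nontangential approach. On the hyperbolic side, Wunsch \cite{Wu} located the singularities of the wave trace of the Friedrichs Laplacian and raised the question of full expansions. Ford and Wunsch \cite{FW} found the leading terms at the lengths of strictly diffractive closed geodesics.

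Let $\Sigma$ be a closed sector in the right half-plane that contains the numerical range of the principal symbol of $A$. For a scalar operator we may take the smallest sector containing the values of the symbol. Put
\[ \Sigma^*=\{t:\Re(t\lambda)>0\text{ for all }\lambda\in\Sigma\setminus0\}; \]
for a positive symbol this is the half-plane $\Re t>0$. In Theorem~\ref{thm:heat} we prove that
\begin{equation}\label{expansion}
\begin{split}
 \Tr Pe^{-tA}\sim{}&\sum_{k=0}^\infty a_k(t)\,t^{(k-p)/m}
 +\sum_{k=0}^\infty\{b_k+\beta_k\log t\}\,t^k\\
 &+\sum_{k=0}^\infty\{c_k+\gamma_k\log t+\delta_k(\log t)^2\}\,t^{z_k},
 \qquad z_k=\frac{k-m'-n}{m},
\end{split}
\end{equation}
with remainder $O(|t|^N)$ as $t\to0$ in the part of $\Sigma^*$ where
\begin{equation}\label{region}
 \dist(t,\partial\Sigma^*)\ge K_N\,|t|^{m/(m-1)}\log(1/|t|).
\end{equation}
The hypotheses of \cite{GL} suffice for this, and under them the $a_k$ are constants. No symmetry is required of $A$. For a general domain satisfying condition (H2) below, the $a_k(t)$ are bounded functions given by explicit contour integrals. In every case $\beta_k$, $\gamma_k$, $\delta_k$ are residue traces (Theorem~\ref{thm:coeff}).

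The region \eqref{region} is optimal for every possible order $m$, in the sense that $K_N$ must in general tend to infinity with $N$. For selfadjoint $A$ we also show that the wave trace has an isolated conormal singularity at $s=0$, with a full expansion (Theorem~\ref{thm:wave}). This covers all Friedrichs extensions and all selfadjoint extensions of the conic Laplacian. It fails for some selfadjoint extensions of a fourth order operator, so a condition on the domain is needed.

Our proof rotates local models of $A$ by a complex dilation. For smooth coefficients this changes the trace only by $O(\theta^\infty)$, where $\theta$ is the angle of rotation. This use of almost analytic extensions follows the stationary method of Dimassi and Sj\"ostrand \cite{DS}, see also \cite{ADF}. The resolvent bounds of Section~\ref{Estimates} come from a differential inequality in $\theta$, in the manner of Mourre \cite{Mo}. For second order operators, related bounds were obtained microlocally by Hintz \cite{Hi}. The trace is analyzed in Section~\ref{Resolvent}, and the main theorems follow in Section~\ref{Heat}.

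%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Domains and trace functionals}\label{Domains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Operators act on sections of a Hermitian vector bundle, which we omit from the notation. Let $Y=\partial M$. Fix a collar $[0,3)_x\times Y$ over which the bundle, its metric and a positive $b$-density are products. Fix $\omega\in C_c^\infty(-2,2)$ with $0\le\omega\le1$ and $\omega=1$ on $[-1,1]$. On $Y^\wedge=[0,\infty)\times Y$ put $X=x\partial_x$ and $(\kappa_ru)(x,y)=u(rx,y)$. The $\kappa_r$ are unitary on $H=L^2_b(Y^\wedge)$. We write $\Psi_b^{m'}$ for the classical small $b$-calculus \cite{Me}. Its elements act on the weighted spaces $x^aH^s_b(M)$, and the inclusion $x^aH_b^s(M)\subset L^2_b(M)$ is of trace class if $a>0$ and $s>n$.

Let $A\in x^{-m}\Diff_b^m(M)$, $m>0$, act in $L^2_b(M)$. Other weights reduce to this one by conjugation with a power of $x$. Near $Y$ write
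\[ A=x^{-m}\sa(x),\qquad \sa(z)=\sum_{k\le m}\sa_k(z)X^k,\quad \sa_k(z)\in\Diff^{m-k}(Y), \]
and put $A_j=x^{j-m}\sa^{(j)}(0)/j!$. Thus $A_0$ is the model operator on $Y^\wedge$. Let
\[ \Sigma=\{0\}\cup\{\phi_-\le\arg\lambda\le\phi_+\},\quad
 -\tfrac\pi2<\phi_-\le\phi_+<\tfrac\pi2,\qquad \Lambda=\C\setminus\Sigma. \]
On $\Lambda$ we use the principal branch of $\log(-\lambda)$. Our first hypothesis is:
\begin{itemize}
\item[(H1)] For $\xi\ne0$, the numerical range of the $b$-principal symbol of $x^mA$ at $\xi$ lies in $\Sigma\setminus0$.
\end{itemize}
It implies that $A$ is elliptic and, on replacing $\xi$ by $-\xi$, that $m$ is even.

\subsection*{Closed extensions}
Fix $p<m$. A \emph{singular function of exponent $\sigma$} is a finite sum $x^\sigma\sum_k e_k(y)\log^kx$ with smooth $e_k$. Let $\cE$ be the span of the singular functions annihilated by $A_0$ with $\max(p,0)<\Re\sigma<m$. We use the following facts, see \cite{Le}, \cite[Sec.~3]{GKM1} and \cite[Sec.~2]{GKM2}.

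The minimal domain $\cD_{\min}$ of $A$ consists of the $u\in\bigcap_{a<m}x^aH_b^m$ with $Au\in L_b^2$. The minimal domain $\cD_\wedge$ of $A_0$ consists of the $u\in H$ with $A_0u\in H$ and $\omega u\in\bigcap_{a<m}x^aH^m_b$. Hence the two agree near $Y$. The space $\cE$ is finite dimensional. There are linear maps $U_0=1,U_1,\dots,U_m$ from $\cE$ to sums of singular functions such that $U_j$ raises exponents by $j$ and
\begin{equation}\label{recursion}
 \sum_{i+j=k}A_iU_j=0,\qquad 0\le k\le m.
\end{equation}
With $U(w)=\sum_jw^jU_j$, the closed extensions of $A$ whose domains lie in $x^aL^2_b$ for some $a>p$ are those with domains
\[ \cD_W=\cD_{\min}\oplus\omega U(1)W,\qquad W\subset\cE\text{ a subspace}. \]
For $p\le0$ these are all the closed extensions. From now on $A$ has domain $\cD_W$. We fix $\eta$ with $\max(p,0)<\eta<m$ and $\eta<\Re\sigma$ for all exponents $\sigma$ in $\cE$.

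On singular functions $\kappa_r$ makes sense for complex $\log r$. There is a unique linear map $T(r,w)$ of $\cE$ such that
\begin{equation}\label{defT}
 \kappa_rU(w)e\equiv U(rw)T(r,w)e\quad\text{modulo terms with }\Re\sigma\ge m.
\end{equation}
Indeed, for $f=\kappa_rU(w)e$ the sum $\sum_{i\le m}(rw)^iA_if$ has no terms with $\Re\sigma<0$. The terms of such an $f$ with least $\Re\sigma<m$ form an element of $\cE$. We subtract its image under $U(rw)$ and repeat. This shows that $T(r,w)$ is polynomial in $w$ and entire in $\log r$, with $T(r,0)=\kappa_r$ and $T(r',rw)T(r,w)=T(rr',w)$.

Put $\tau_w=T(w,1)$. Its entries are finite sums of terms $cw^\sigma\log^kw$. Since $\kappa_wU_j\kappa_w^{-1}$ is $w^j$ times a polynomial in $\log w$, we have $\tau_w\kappa_w^{-1}\to1$ as $w\to0$ with bounded argument.

Let $\cU$ be the set of subspaces $V\subset\cE$ for which $A_0+1:\cD_\wedge\oplus\omega V\to H$ is bijective. Let $\mathcal N\subset\cE$ consist of the $\cE$-components of the null solutions of $A_0+1$ in $\cD_\wedge\oplus\omega\cE$. If $\cU$ is not empty, it is the set of complements of $\mathcal N$. We identify $V\in\cU$ with the right inverse $V:\cE/\mathcal N\to\cE$ of the quotient map that has range $V$. This makes $\cU$ an affine space. Our second hypothesis is:
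\begin{itemize}
\item[(H2)] As $\lambda\to\infty$ in $\Lambda$, every limit point of $\kappa_{(-\lambda)^{-1/m}}W$ in the Grassmannian of $\cE$ belongs to $\cU$.
\end{itemize}
This is the condition of \cite[Sec.~2]{GKM3}, imposed on all of $\Lambda$ rather than on a closed subsector. It implies that
\[ V(\lambda)=\tau_{(-\lambda)^{-1/m}}W \]
stays in a compact set $\mathcal C\subset\cU$ for large $\lambda\in\Lambda$. If $W$ is \emph{stationary}, that is, invariant under dilations, (H2) just says that $W\in\cU$.

\begin{remark}\label{rem:GL}
The operators of \cite[Th.~5.1]{GL} are scalar. Their first ellipticity condition gives (H1) for the smallest sector $\Sigma$ containing the values of the symbol. The second makes the domain $x^mH^m_b$ equal to $\cD_{\min}$, so that $W=0$. The third, with the spaces on $Y^\wedge$ understood as the cone Sobolev spaces of \cite{Gi}, gives $0\in\cU$ by scaling. So (H2) holds and $V(\lambda)$ is constant.
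\end{remark}

\begin{lemma}\label{lem:sa}
Let $A$ be elliptic, and selfadjoint and bounded below for some smooth positive $b$-density. If $W$ is stationary, or if all exponents in $\cE$ are real, then \textup{(H2)} holds with $\Sigma=[0,\infty)$.
\end{lemma}
\begin{proof}
In both cases $\kappa_wW$ has a limit $W_0$ as $w\to0$ with bounded argument. In the second case this is because its Pl\"ucker vector has a single dominant term $w^\sigma\log^kw$. The limit is stationary.

We may now take $p=0$. Then $W$ is Lagrangian for the Green form of $A$. By scaling, $\tau_hW$ is Lagrangian for the Green form of $x^{-m}\sa(hx)$ on $\omega U(h)\cE$. By \eqref{recursion} this form converges to that of $A_0$ as $h\to0^+$, so $A_0$ is selfadjoint on $\cD_\wedge\oplus\omega W_0$. Scaling also gives $A_0\ge0$ on $\cD_\wedge$. The negative spectrum of this extension is therefore finite. Being dilation invariant, it is empty, so $W_0\in\cU$.
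\end{proof}

Friedrichs extensions are stationary \cite[Sec.~2]{GKM2}. For the Laplacian on functions of a metric $dx^2+x^2g_Y(x)$, conjugated by $x^{n/2}$, the exponents are $1\pm((n/2-1)^2+\mu)^{1/2}$ with $\mu\in\operatorname{spec}\Delta_{g_Y(0)}$, so every selfadjoint extension is covered. For its Friedrichs extension and $n\ge2$ the exponents in $W$ are at least $1$, and \eqref{defT} shows that $V(\lambda)$ is constant.

\subsection*{The trace functionals}
For $u\in x^{-q}C^\infty(M,\Omega_b)$, the integral $\int_Mx^zu$ is meromorphic in $z$ with at most simple poles at $q-\N_0$. Write
\[ \int_Mx^zu=z^{-1}[u]+{}^b\!\!\int u+O(z). \]
Here $[u]$ is the integral over $Y$ of the coefficient of $x^0$ in $u$.

Seeley's symbolic construction \cite{Se} gives an entire family $A^z\in x^{-mz}\Psi_b^{mz}$, determined modulo smoothing families, cf.\ \cite[Secs.~4, 5]{GL}. We fix one with $A^0=1$. For $k\in\N_0$, $A^k$ always denotes the differential operator. If $F\in x^{-q}\Psi_b^{\mu}$, the restriction $x^{-mz}(FA^{-z})|_\Delta$ of the kernel to the diagonal is meromorphic with values in $x^{-q}C^\infty(M,\Omega_b)$. Its poles are simple and lie in $(\mu+n-\N_0)/m$. At $z=0$,
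\[ x^{-mz}(FA^{-z})|_\Delta=\frac{\res F}{mz}+\fp F+O(z), \]
where $\res F$ is the Wodzicki density and the formula defines $\fp F$. The functionals of \cite{MN,Sc,GL} are
\begin{equation}\label{functionals}
 \Tr_{\partial,\sigma}(F)=[\res F],\qquad \Tr_\sigma(F)={}^b\!\!\int\res F,\qquad \Tr_\partial(F)=[\fp F].
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Parameter-dependent estimates}\label{Estimates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Assume (H1) and (H2), and write
\[ \lambda=h^{-m}\zeta,\qquad \zeta=e^{i\phi},\qquad \vt=\phi-\phi_+ . \]
We treat $\phi_+<\phi\le\pi$. The other half of $\Lambda$ is handled in the same way, rotating in the opposite direction. Since $\Sigma$ is convex, there is $\nu\in\C$ with $|\nu|=1$ such that
\begin{equation}\label{separate}
 \Re(\nu\lambda')\ge0\ \text{ for }\lambda'\in\Sigma,\qquad \Re(\nu\zeta)\le-c\vt .
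\end{equation}
We shall use a small number $\eps>0$ and an angle of rotation $\theta$. The parameters $(h,\theta,\phi,V)$ are \emph{admissible} if
\[ 0\le h\le\eps,\qquad 0\le m\theta<\vt,\qquad \phi\le\pi,\qquad V\in\mathcal C. \]
Estimates are uniform in admissible parameters. A quantity is \emph{tame} if it is bounded by $C\vt^{-C}$ for some $C$. We put
\[ D=\partial_\theta+m\partial_\phi,\qquad \ad F=\partial_r(\kappa_rF\kappa_r^{-1})|_{r=1}. \]

\subsection*{The model at the boundary}
Let $\jx$ be smooth and positive, equal to $1$ for $x\le2$ and to $x$ for $x\ge3$, and let $\rho=x/\jx$. For $s\in\N_0$ let $\cK^s$ be the space of $u$ with $\jx^{-j}\nabla^ju\in H$ for $j\le s$, where $\nabla$ refers to the cylinder $\R_{\log x}\times Y$.

Let $\tilde\sa$ and $\tilde\omega\in C_c^\infty(\C)$ be almost analytic extensions of $\sa$ and $\omega$. This means that their $\bar\partial$-derivatives vanish to infinite order on $\R$. For $w\in\C$ define
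\begin{equation}\label{defL}
 \sa_\eps(z)=\sa(0)+\tilde\omega(z/\eps)\big(\tilde\sa(z)-\sa(0)\big),\qquad L_w=x^{-m}\sa_\eps(wx).
\end{equation}
Then $L_0=A_0$, $L_1=A$ on $x\le\eps$, and $\kappa_rL_w\kappa_r^{-1}=r^{-m}L_{rw}$. For $w\ge0$, $L_w$ satisfies (H1) by convexity.

From now on $w=he^{i\theta}$ and $S_w=(\partial_\theta-ih\partial_h)L_w$. For all $s$ and $N$, with constants independent of $\eps$,
\begin{alignat}{2}
 &L_w-L_0=O(\eps),\quad L_w-L_h=O(\eps\theta)&\quad&\text{as maps }\rho^{m-1}\cK^{s+m}\to\cK^s,\label{pert1}\\
 &S_w=O(\eps\theta^N)&&\text{as a map }\cK^{s+m}\to\cK^s,\label{pert2}\\
 &L_w\omega U(w)-L_0\omega=O(\eps)&&\text{as a map }\cE\to\cK^s.\label{pert3}
\end{alignat}
To see this, write $\sa_\eps(z)=\sa(0)+\eps\,\mathsf b_\eps(z/\eps)$. The $\mathsf b_\eps$ are almost analytic, bounded in $C_c^\infty(\C)$, and zero at $0$. This gives \eqref{pert1}. The coefficient of $x^mS_w$ is $-2i\eps\bar z\,\bar\partial\mathsf b_\eps(z)$ at $z=wx/\eps$, which gives \eqref{pert2}. Finally, on $x\le2$ the operator $L_w-\sum_{i<m}w^iA_i$ is a $b$-differential operator whose coefficients are $O(\eps)$ and smooth in $(w,x)$. Together with \eqref{recursion} this gives \eqref{pert3}, and shows that the map there is smooth in $w$.

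The operators $\rho^mL_w$ are uniformly elliptic for a metric of bounded geometry which is cylindrical at $x=0$ and conic at infinity. Local elliptic estimates therefore give, for $a\le m$ and $|\zeta|\le1$,
\begin{equation}\label{elliptic}
 \|\rho^{-a}\jx^Nu\|_{\cK^{s+m}}\le C\big(\|\jx^N(L_w-\zeta)u\|_{\cK^s}+\|\rho^{-a}\jx^Nu\|\big)
\end{equation}
whenever the right side is finite. The same holds for the formal adjoint. Norms without a subscript are those of $H$.

\begin{lemma}\label{lem:exterior}
There are $K$ and $C$, independent of small $\eps$, such that with $\chi=\omega(\vt x/K)$,
\[ \|u\|\le2\|\chi u\|+C\vt^{-1}\|(L_w-\zeta)u\| \]
for all $u\in H$ with $(L_w-\zeta)u\in H$. The same holds for the formal adjoint.
\end{lemma}
\begin{proof}
Let $f=(L_w-\zeta)u$ and $u'=(1-\chi)u$. On a dyadic piece $x\asymp1/v$, dilation to $x\asymp1$ turns $L_h$ into $v^mL_{h/v}$. The coefficients of $L_{h/v}$ are bounded in $C^\infty$ there. By \eqref{separate} and the sharp G\aa rding inequality for systems \cite{LN}, $\Re\nu\langle L_hu'',u''\rangle\ge-Cv\|u''\|_{\cK^m}^2$ for $u''$ supported in that piece. We sum over a quadratic dyadic partition of unity. The commutators are also $O(v)$, and $v\le C\vt/K$ on the support of $u'$. With \eqref{pert1} we get
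\begin{align*}
 c\vt\|u'\|^2&\le\Re\nu\langle(L_w-\zeta)u',u'\rangle+C(\vt/K+\eps\theta)\|u'\|_{\cK^m}^2\\
 &\le\|f\|\,\|u'\|+C\vt(1/K+\eps)\|u\|^2_{\cK^m}.
\end{align*}
By \eqref{elliptic}, $\|u'\|\le C\vt^{-1}\|f\|+C(1/K+\eps)^{1/2}\|u\|$. Take $K$ large and $\eps$ small. The adjoint has the conjugate quadratic form, so the same proof applies to it.
\end{proof}

We now choose the domain of $L_w$. Let
\[ \cF^s=\{u_0\in\cD_\wedge:L_0u_0\in\cK^s\}\oplus\cE/\mathcal N . \]
By \eqref{elliptic} the first summand embeds in $\rho^a\cK^{s+m}$ for all $a<m$. Weights $\jx^N$ act on this summand only. With $\theta'=(\pi-\phi)/m$ put
\[ J(u_0,e)=u_0+\omega U(w)\,T(e^{-i\theta'},e^{i\theta'}w)\,Ve,\qquad B=(L_w-\zeta)J. \]
Then $J:\cF^s\to\rho^\eta\cK^{s+m}$ and $B:\cF^s\to\cK^s$ are uniformly bounded. For $u\in\cF^0$,
\begin{equation}\label{regularity}
 \|\jx^Nu\|_{\cF^s}\le C\big(\|\jx^NBu\|_{\cK^s}+\|\jx^NJu\|\big).
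\end{equation}
For $s=N=0$ and $w=0$ this compares two complete norms on $\cD_\wedge\oplus\omega\cE$. By \eqref{pert1} and \eqref{pert3} it persists for all admissible $w$. The general case follows by applying \eqref{elliptic} to $u_0$ with $a=m-1$.

Where $B$ is invertible, $R=JB^{-1}$ is the inverse of $L_w-\zeta$ on $J\cF^0$. We claim that
\begin{equation}\label{rotation}
 DR=i\ad R-imR-RS_wR.
\end{equation}
Let $h>0$. Along an integral curve of $D$ the number $e^{i\theta'}w$ is constant. So the domain is $\cD_\wedge\oplus\omega U(w)\tau_wW'$, with the fixed space $W'=\tau_{e^{i\theta'}w}^{-1}V$. Denote by $R'(w,\zeta)$ the inverse of $L_w-\zeta$ on the domain given by this formula, for all nearby $(w,\zeta)\in\C^2$. Since $U(w)\tau_w$ is holomorphic, $(\partial_\theta-ih\partial_h)R'=-R'S_wR'$. By \eqref{defT} and the description of $\cD_\wedge$, $\kappa_r$ maps the domain at $w$ onto the domain at $rw$. Hence
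\begin{equation}\label{scaling}
 \kappa_rR'(w,\zeta)\kappa_r^{-1}=r^mR'(rw,r^m\zeta),
\end{equation}
and $\ad R'=(m+h\partial_h+m\zeta\partial_\zeta)R'$. This proves \eqref{rotation} for $h>0$. The operator $R$ at $h=0$ is the one obtained for $h>0$ when $A$ is replaced by $A_0$ and $U(w)$ by $1$, so this case is included.

\begin{proposition}\label{prop:model}
If $\eps$ is small, $B$ is invertible for all admissible parameters. There are $\beta,c>0$ such that $\|R\|\le C\vt^{-\beta}$ and, for $r\ge1$,
\begin{equation}\label{decay}
 \|1_{x>2r}\,R\,1_{x<r}\|+\|1_{x>2r}\,R^*1_{x<r}\|\le C\vt^{-\beta}e^{-c\vt r}.
\end{equation}
\end{proposition}
\begin{proof}
Follow the integral curve of $D$ from a given admissible point to $\phi=\pi$. It stays admissible, and we parametrize it by $\vt\le\vt_1=\pi-\phi_+$. Where $B$ is invertible put $\Theta=\|\chi R\chi\|+1/\vt$. At $\vt_1$ the operator $B$ is within $O(\eps)$ of the bijection $(u_0,e)\mapsto(A_0+1)(u_0+\omega Ve)$. So it is invertible there, and $\Theta(\vt_1)\le C_2$.

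Lemma~\ref{lem:exterior} gives $\|R\chi\|\le2\|\chi R\chi\|+C/\vt$ and $\|R^*\|\le2\|\chi R^*\|+C/\vt$. Thus $\|R\|\le C\Theta$. By \eqref{elliptic}, $R$ and $R^*$ map $H$ to $\cK^m$ with norm $O(\Theta)$. Since $X$ is skew-adjoint,
\[ \chi(\ad R)\chi=\chi XR\chi+(\chi XR^*\chi)^*. \]
Moreover $\chi X:\cK^1\to H$ and $D\chi$ are $O(1/\vt)$. Now \eqref{rotation} and \eqref{pert2} show that the locally Lipschitz function $\Theta$ satisfies
\[ |d\Theta/d\vt|\le C_1\Theta/\vt+C_N'\,\eps\,\vt^N\Theta^2, \]
with constants independent of $\eps$. Choose an integer $\beta=N\ge C_1+1$, and then $\eps$ so small that $2C_2C'_N\eps\vt_1^{\beta+1}\le1$. Suppose that $B$ is invertible and $\Theta\le2C_2(\vt_1/\vt)^\beta$ on an interval ending at $\vt_1$. Then $|d\Theta/d\vt|\le\beta\Theta/\vt$ there, whence $\Theta\le C_2(\vt_1/\vt)^\beta$. By \eqref{regularity} this also bounds $B^{-1}$. By continuity, invertibility and the bound extend to the whole curve.

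For \eqref{decay} we use an exponential weight, as in \cite{CT}. We may assume $r\ge2K/\vt$. Let $\Omega=c\vt r(1-\omega(x/r))$, which vanishes on the support of $\chi$. Then $e^\Omega L_we^{-\Omega}-L_w=O(c\vt)$ as a map $\cK^m\to H$. Let $u=Rf$ with $f$ supported in $x\le r$, and apply Lemma~\ref{lem:exterior} and \eqref{elliptic} to $e^\Omega u$. For small $c$ the error is absorbed, and $\|e^\Omega u\|\le4\|u\|+C\vt^{-1}\|f\|$. This gives the bound for $R$, and $R^*$ is treated likewise.
\end{proof}

\begin{lemma}\label{lem:smooth}
Given $k,s,N$, there is $N'$ such that $R:\jx^{-N'}\cK^s\to\jx^{-N}\rho^\eta\cK^{s+m}$ is $C^k$ in $h\in[0,\eps]$, with tame derivatives. For $\theta=0$ and $\phi=\pi$ its Taylor coefficients at $h=0$ are polynomials in $V$.
\end{lemma}
\begin{proof}
Summing \eqref{decay} over dyadic pieces shows that $\jx^NR\jx^{-N-1}$ has tame norm. By \eqref{regularity}, so does $B^{-1}:\jx^{-N-1}\cK^s\to\jx^{-N}\cF^s$. The map $J$ is polynomial in $h$, and $\partial_h^jB$ is bounded with a loss of $\jx^j$. The first claim follows from the resolvent identity for $B^{-1}$.

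Let $h=\theta=0$ and $\phi=\pi$, and fix $V_0\in\cU$. Since $V-V_0$ takes values in $\mathcal N$, we have $B_V(u_0,e)=B_{V_0}(u_0+l((V-V_0)e),e)$ for a linear map $l:\mathcal N\to\cD_\wedge$. Hence $B^{-1}$ is affine in $V$ at $h=0$. So are $J$, $B$ and their $h$-derivatives, and the second claim follows.
\end{proof}

In the original scale we put $L^\theta=L_{e^{i\theta}}$ and $\cR=\kappa_h^{-1}R\kappa_h$. This is the inverse of $h^mL^\theta-\zeta$ on
\begin{equation}\label{modeldomain}
 \cD_\wedge\oplus\omega U(e^{i\theta})\,\tau_{e^{i\theta}}\,\tau^{-1}_{e^{i\theta}(-\lambda)^{-1/m}}V .
\end{equation}
For fixed $\theta$ and $V$ this domain depends holomorphically on $\lambda$. For $\theta=0$ and $V=V(\lambda)$ it is independent of $\lambda$ and agrees with $\cD_W$ near $Y$.

\subsection*{The interior models}
Let $y\in\R^n$ be coordinates centered at an interior point, and write $A=\sum a_\alpha(y)\partial^\alpha$ in a unitary frame. Define $a_{\alpha,\eps}$ on $\C^n$ as in \eqref{defL}, with the cutoff $\prod_j\tilde\omega(y_j/\eps)$, and let
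\[ L^\theta=\sum_{|\alpha|\le m}e^{i(m-|\alpha|)\theta}a_{\alpha,\eps}(e^{i\theta}y)\,\partial^\alpha\quad\text{on }H^m(\R^n). \]
With $\kappa_ru=r^{n/2}u(ry)$ we have $\partial_\theta L^\theta=i\ad L^\theta+imL^\theta+O(\theta^\infty)$. The leading coefficients of $L^\theta$ differ from those of $L^0$ by $O(\eps\theta)$, and from constants by $O(\eps)$.

Fix $\eps$ small and then $K$ large. The proof of Lemma~\ref{lem:exterior}, with $h$ in place of $v$ and no cutoff, gives $\vt\|u\|\le C\|(h^mL^\theta-\zeta)u\|$ for $\vt\ge Kh$, and the same for the adjoint. So $\cR=(h^mL^\theta-\zeta)^{-1}$ exists. The weight $\Omega=c\vt h^{-1}(1-\omega(8|y|/\eps))$ gives exponential decay as before.

To treat both kinds of model at once, put $\cK^s=H^s$ and $\rho=1$ on $\R^n$, and let $|y|$ stand for $x$ on $Y^\wedge$. We have shown the following, for $h>0$ and $\vt\ge Kh$.
\begin{itemize}
\item[(M1)] $\|\cR\|\le C\vt^{-\beta}$, and $\cR:\cK^s\to\rho^\eta\cK^{s+m}$ has norm $O(h^{-C_s})$.
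\item[(M2)] As maps from $L^2(|y|<\eps/8)$ to $L^2(|y|>\eps/4)$, both $\cR$ and $\cR^*$ have norm $O(\vt^{-\beta}e^{-c\vt/h})$.
\item[(M3)] $D\cR=i\ad\cR-im\cR-\cR\mathcal S\cR$, where $\mathcal S:\cK^{s+m}\to\cK^s$ is $O(\theta^\infty)$.
\end{itemize}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Analysis of the resolvent trace}\label{Resolvent}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Let $P\in x^{-p}\Psi_b^{m'}$, $m'\in\R$, and fix an integer $\ell\ge2$ with $m\ell>m'+n$. Put
\[ I=\tfrac1m\big(\N_0\cup(\N_0-p)\cup(\N_0-m'-n)\big). \]
Let $\mathcal V_N$ be the span of the functions $(-\lambda)^{-\alpha}\log^j(-\lambda)$ with $\alpha\in I$, $\alpha\le N$ and $j\le2$. It is finite dimensional and invariant under dilations.

We first fix one of the models and assume that the kernel of $P$ has compact support in $\{|y|<\eps\}^2$. The operation $\ad$ preserves the orders and the support of $P$. By Borel's lemma there is a smooth family $P^\theta$ of such operators with Taylor series $\sum_k(i\theta\ad)^kP/k!$. Define
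\[ \Phi_\theta(\lambda)=(-\zeta)^\ell\Tr P^\theta\cR^\ell=\Tr P^\theta(1-L^\theta/\lambda)^{-\ell}. \]
The trace exists by (M1), because $\eta>p$. For fixed $\theta$ and $V$ it is holomorphic in $\lambda$.

\subsection*{Expansion with a loss in the angle}
An asymptotic expansion in terms $v^\alpha\log^jv$ as $v\to0$ will be called tame if its coefficients and the constants in its remainder estimates are tame. We need a simple form of the singular asymptotics lemma of Br\"uning and Seeley \cite{BS}.

\begin{lemma}\label{lem:SAL}
Let $g(r,v)$, $r\ge0$, $0<v\le1$, be smooth in $r$ and zero for $r\ge1$. Suppose that it has a tame expansion $\sum g_{\alpha j}(r)v^\alpha\log^jv$, $j\le k$, which may be differentiated in $r$. Then $\int_h^\infty r^{-q}g(r,h/r)\,dr/r$ has a tame expansion in the terms $h^{i-q}$, $i\in\N_0$, and $h^\alpha\log^jh$, $j\le k+1$.
\end{lemma}
\begin{proof}
A single term gives $h^\alpha\int_h^1r^{-q-\alpha}g_{\alpha j}(r)\log^j(h/r)\,dr/r$. Expand $g_{\alpha j}$ by Taylor's formula. The polynomial part is integrated explicitly, and for the rest we write $\int_h^1=\int_0^1-\int_0^h$. A remainder $g_N=O(v^N)$ gives $h^{-q}\int_0^1v^qg_N(h/v,v)\,dv/v$. For $i<N+q$ this last integral is $C^i$ in $h\ge0$, with tame derivatives.
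\end{proof}

\begin{proposition}\label{prop:loss}
For every $N$ there are $C_N>0$ and functions $E_\theta\in\mathcal V_N$, depending on $\theta$ and $V$, such that
\[ |\Phi_\theta(\lambda)-E_\theta(\lambda)|\le C|\lambda|^{-N}\vt^{-C_N}\qquad(\vt\ge Kh). \]
The coefficients of $E_0$ are polynomials in $V$. Only those of the terms $(-\lambda)^{(p-k)/m}$, $k\in\N_0$, can be nonconstant.
\end{proposition}
\begin{proof}
Consider the boundary model, with $\theta,\phi,V$ fixed, and write $R=R(h)$. Let $P_h=h^p\kappa_hP^\theta\kappa_h^{-1}$. Its kernel has the form $x^{-p}k(hx,x'/x,y,y')$, where $k$ is smooth in the first variable and vanishes rapidly as $x'/x\to0,\infty$. So $\partial_h^jP_h$, $h\ge0$, is $x^{j-p}$ times a bounded family of $b$-operators on the whole cylinder. By Lemma~\ref{lem:smooth}, for each $k$ there is $N'$ such that
\begin{equation}\label{tracesmooth}
 P_hR(h)^\ell\jx^{-N'}\text{ is $C^k$ in $h\in[0,\eps]$ in trace norm, with tame derivatives.}
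\end{equation}
Put $\psi=-x\omega'(x)$, so that $1=\omega(x/h)+\int_h^\infty\psi(x/r)\,dr/r$. Conjugating by dilations we find
\begin{equation}\label{split}
 \Tr P^\theta\cR^\ell=h^{-p}\Tr P_hR(h)^\ell\omega+\int_h^\infty r^{-p}g(r,h/r)\,\frac{dr}r ,
\end{equation}
where $g(r,v)=\Tr P_rG^\ell\psi$ and $G=\kappa_v^{-1}R(rv)\kappa_v$. The operator $G$ inverts $v^mL_{re^{i\theta}}-\zeta$. The function $g$ vanishes for $r$ near $\eps$ and is extended by zero. By \eqref{tracesmooth} the first term of \eqref{split} has a tame expansion in the powers $h^{i-p}$. Also by \eqref{tracesmooth}, for compactly supported $\chi$ the trace norm of $\partial_r^k(P_rG^\ell\chi)$ is $O((v\vt)^{-C_k})$.

To expand $g$, we may assume by a partition of unity that $\psi$ is supported in a coordinate patch with coordinates $y\in\R^n$. Let $\chi$ be supported in the patch and equal to $1$ near $\operatorname{supp}\psi$. By \eqref{separate}, \eqref{pert1} and ellipticity, the principal symbol $\sigma$ of $L_{re^{i\theta}}$ satisfies $\|(\sigma-\zeta)^{-1}\|\le C\vt^{-1}(1+|\xi|)^{-m}$ there. We use the usual parametrix recursion, expanding the coefficients about the right variable $y'$. It gives symbols $q_j(y',\xi)$ of order $-m\ell-j$, supported over $\operatorname{supp}\psi$, such that the operator $Q$ with kernel
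\[ \chi(y)\sum_{j<N'}v^j(2\pi)^{-n}\int e^{i(y-y')\cdot\xi}q_j(y',v\xi)\,d\xi \]
satisfies $(v^mL_{re^{i\theta}}-\zeta)^\ell Q=\psi+v^{N'}Q'$, where $Q'$ has compactly supported kernel. Each $q_j$ is a finite sum of products of $(\sigma-\zeta)^{-1}$ and polynomials in $\xi$. Hence its seminorms and the $L^2$ norm of $Q'$ are tame, with all $r$-derivatives. If $\mathsf p$ is the left symbol of $\chi P_r\chi$, then
\[ g(r,v)=\sum_{j<N'}v^j(2\pi)^{-n}\iint\tr\mathsf p(y,\xi)q_j(y,v\xi)\,d\xi\,dy-v^{N'}\Tr P_rG^\ell Q'. \]
For large $N'$ the last term, with any given number of $r$-derivatives, is a tame multiple of any given power of $v$.

In each integral, the part cut off by $\omega(|\xi|)$ is smooth in $v$. In the rest put $s=1/|\xi|$. Since $\mathsf p$ is classical, we obtain $\int_0^\infty s^{-m'-n}g'(s,v/s)\,ds/s$. Here $g'(s,u)$ is smooth on $[0,\infty)^2$, vanishes for $s\ge1$, and is $O(u^{-m\ell})$ at infinity with all $s$-derivatives. Lemma~\ref{lem:SAL} applies to the part $s\ge v$. The part $s\le v$ equals $v^{-m'-n}\int_1^\infty u^{m'+n}g'(v/u,u)\,du/u$, and this integral is smooth in $v\ge0$.

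Thus $g$ has a tame expansion, differentiable in $r$, with exponents in $\N_0\cup(\N_0-m'-n)$ and at most one logarithm. Its coefficients do not involve $V$. A second application of Lemma~\ref{lem:SAL} gives a tame expansion of \eqref{split} in $h^{m\alpha}\log^jh$, $\alpha\in I$, $j\le2$. For an interior model the parametrix argument, with $v=h$ and no parameter $r$, gives this directly.

If $c(\phi)h^{m\alpha}\log^jh$ is the leading term of $\Phi_\theta$, then $c(\phi)h^{m\alpha}$ is a constant times the locally uniform limit of $s^\alpha(\log s)^{-j}\Phi_\theta(s\lambda)$ as $s\to\infty$. It is therefore holomorphic, and so a multiple of $(-\lambda)^{-\alpha}$. We subtract the corresponding multiple of $(-\lambda)^{-\alpha}\log^j(-\lambda)$ and repeat. This shows that the partial sums belong to $\mathcal V_N$.

The coefficients of $E_0$ can be computed on $\phi=\pi$. There $V$ enters only the terms $h^{i-p}$, through finitely many Taylor coefficients of $R$ at $h=0$ for each $i$. Lemma~\ref{lem:smooth} gives the last assertion.
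\end{proof}

\subsection*{Removing the loss}

\begin{proposition}\label{prop:uniform}
For every $N$, $\Phi_0(\lambda)=E_0(\lambda)+O(|\lambda|^{-N})$ uniformly for $\vt\ge Kh$ and $V\in\mathcal C$.
\end{proposition}
\begin{proof}
We may assume $\phi\le3\pi/4$. The operator $\kappa_rP^\theta\cR^\ell\kappa_r^{-1}$ is differentiable in $r$ in trace norm, cf.\ \eqref{scaling}, and its trace is constant. So $\Tr\ad(P^\theta\cR^\ell)=0$. We also have $D\zeta^\ell=im\ell\zeta^\ell$ and $\partial_\theta P^\theta=i\ad P^\theta+O(\theta^\infty)$. Hence (M1) and (M3) give $D\Phi_\theta=O(\theta^kh^{-C})$ for every $k$, with $C$ independent of $k$. Integrating,
\[ \Phi_0(\lambda)=\Phi_\theta(e^{im\theta}\lambda)+O(\theta^kh^{-C}). \]
Fix a large radius $|\lambda|$ and take $\theta=|\lambda|^{-1/C_N}$. The error is then $O(|\lambda|^{-\infty})$. The point $e^{im\theta}\lambda$ makes an angle of at least $m\theta$ with $\Sigma$. Proposition~\ref{prop:loss} thus gives
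\[ \Phi_0(\lambda)=E_\theta(e^{im\theta}\lambda)+O(|\lambda|^{1-N}),\qquad \phi_++Kh\le\phi\le3\pi/4 . \]
On the subarc $\pi/2\le\phi\le3\pi/4$ we also have $\Phi_0=E_0+O(|\lambda|^{-N})$. So the element $E_\theta(e^{im\theta}\,\cdot)-E_0$ of $\mathcal V_N$ is $O(|\lambda|^{1-N})$ on that subarc. The suprema over the subarc and over the arc $\phi_+\le\phi\le\pi$ are equivalent norms on $\mathcal V_N$. By dilation invariance the constants do not depend on the radius. Therefore $\Phi_0=E_0+O(|\lambda|^{1-N})$ uniformly. Since $N$ is arbitrary, the claim follows.
\end{proof}

The expansions in the two halves of $\Lambda$ agree, because both hold on the negative axis. We now return to $M$ and to a general $P$. Put
\[ \sd(\lambda)=|\lambda|^{1/m-1}\dist(\lambda,\Sigma), \]
which is comparable to $\vt/h$.

\begin{theorem}\label{thm:resolvent}
There are $K,c,C_0>0$ such that $A-\lambda$ is invertible when $|\lambda|$ is large and $\sd(\lambda)\ge K\log|\lambda|$. In this region, for every $N$,
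\[ \Tr P(1-A/\lambda)^{-\ell}=E^N(\lambda)+O\big(|\lambda|^{-N}+|\lambda|^{C_0}e^{-c\,\sd(\lambda)}\big), \]
where
\[ E^N(\lambda)=\sum_{\alpha\in I,\ \alpha\le N}\ \sum_{j\le2}e_{\alpha j}(V(\lambda))\,(-\lambda)^{-\alpha}\log^j(-\lambda). \]
The $e_{\alpha j}$ are polynomials on $\cU$. They are constant unless $j=0$ and $\alpha\in(\N_0-p)/m$.
\end{theorem}
\begin{proof}
Cover $M$ by the sets $\{|y|<\eps/8\}$ of finitely many models, each with its own $\eps$. The boundary model has index $0$. Take a subordinate partition of unity $\varphi_j$, and cutoffs $\chi_j$ supported in $|y|<\eps$ and equal to $1$ on $|y|\le\eps/2$. Let $\cR_j$ be the model inverses for $\theta=0$ and $V=V(\lambda)$, and let $C_j=[h^mA,\chi_j]$.

Call a quantity negligible if it is $O(h^{-C}e^{-c\vt/h})$ for some $C$. By (M2) and interior elliptic regularity, $C_j\cR_j\varphi_j$ and $C_j^*\cR_j^*\varphi_j$ are negligible as maps $L^2_b\to H_b^s$ for each $s$. We have
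\[ (h^mA-\zeta)\sum_j\chi_j\cR_j\varphi_j=1+\sum_jC_j\cR_j\varphi_j , \]
and any $u\in\cD_W$ in the kernel of $h^mA-\zeta$ satisfies $u=\sum_j\varphi_j\cR_jC_ju$. So for large $K$ the inverse $\cR_M$ of $h^mA-\zeta$ exists, and
\begin{equation}\label{resolventbound}
 \|(A-\lambda)^{-1}\|\le C\vt^{-\beta}|\lambda|^{-1}.
\end{equation}
By (M1) and elliptic regularity, $\cR_M:H_b^s\to x^\eta H_b^{s+m}$ has norm $O(h^{-C_s})$. Therefore
\[ P(\cR_M-\chi_j\cR_j)\varphi_j=-P\cR_MC_j\cR_j\varphi_j \]
is negligible in trace norm. After multiplication by $h^m$ it is holomorphic in $\lambda$, being formed from resolvents of fixed operators. Differentiate $\ell-1$ times, using Cauchy's estimate on unit discs. It follows that $\Tr P(1-A/\lambda)^{-\ell}$ differs by a negligible quantity from the sum of the model traces $\Phi_0$ of the operators $\varphi_jP\chi_j$. Proposition~\ref{prop:uniform} finishes the proof.
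\end{proof}

\subsection*{Poles of the Mellin transform}
Fix $V\in\mathcal C$ and let $\Phi(\lambda)$ be the sum of the model traces just used, with $V$ in place of $V(\lambda)$. For small $t_0$ define $Z(z)$, meromorphic in $\Re z<\ell$, by
\[ \int_0^{t_0}t^{z-1}\Phi(-1/t)\,dt=\Gamma_\ell(z)Z(z),\qquad \Gamma_\ell(z)=\frac{\Gamma(z)\Gamma(\ell-z)}{\Gamma(\ell)}. \]
Then
\begin{equation}\label{termres}
 \sum_je_{\alpha j}(V)(-\lambda)^{-\alpha}\log^j(-\lambda)=\Res_{z=-\alpha}(-\lambda)^z\,\Gamma_\ell(z)Z(z).
\end{equation}

\begin{proposition}\label{prop:poles}
Let $\alpha>-\ell$. Put $k=\alpha$ if $\alpha\in\N_0$ and $k=0$ otherwise, and let $F(z)=PA^kA^{-z-k}$. Then
\[ \Gamma(z)\Big(Z(z)-\int_MF(z)|_\Delta\Big) \]
has at most a simple pole at $z=-\alpha$, and is regular there unless $\alpha\in(\N_0-p)/m$.
\end{proposition}
\begin{proof}
Let $\varphi\in C_c^\infty(M\setminus Y)$, $\zeta=-1$ and $t=h^m$. We first show that the Mellin transform of $\Tr\varphi\varphi_jP\chi_j\cR_j^\ell$ has the same principal part at $-\alpha$ as $\Gamma_\ell(z)\int\varphi\varphi_jF(z)|_\Delta$.

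By the parametrix in the proof of Proposition~\ref{prop:loss}, the expansion of this trace is local. So we may cut off $P$ near $\operatorname{supp}\varphi\varphi_j$ and replace $A$ by an operator $\tilde A$ on the double of $M$ that agrees with $A$ there and satisfies (H1). A convex combination with $e^{i\phi_+}(\nabla^*\nabla)^{m/2}$ will do. Let $\Pi$ be the finite rank spectral projection of $\tilde A$ for $(-\infty,0]$. On the range of $1-\Pi$ we have $\int_0^\infty t^{z-1}(1+t\tilde A)^{-\ell}dt=\Gamma_\ell(z)\tilde A^{-z}$, and the part $t>t_0$ contributes no poles to the trace. On the range of $\Pi$ we use the binomial series and $\Res_{z=-k}\Gamma_\ell=\binom{-\ell}{k}$. The principal part is thus obtained with the family $\tilde A^{-z}(1-\Pi)+\tilde A^k\Pi$ in place of $A^kA^{-z-k}$. By \cite{Se} the two families differ locally by a holomorphic smoothing family. This difference vanishes at $z=-k$, which cancels the pole of $\Gamma_\ell$. The claim follows.

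This settles the interior models. For the boundary model use \eqref{split}. Its first term gives only simple poles, in $(p-\N_0)/m$. Up to an entire function, its second term has Mellin transform
\[ \int_0^\infty r^{mz-p}\hat g(r,z)\frac{dr}r,\qquad \hat g(r,z)=m\int_0^1v^{mz}g(r,v)\frac{dv}v . \]
The function
\[ e(r,z)=\hat g(r,z)-\Gamma_\ell(z)\,r^{p-mz}\int_M\psi(x/r)\varphi_0F(z)|_\Delta \]
is meromorphic in $z$ with values in $C_c^\infty([0,\infty)_r)$. By the claim, its principal part at $-\alpha$ vanishes for $r>0$, hence identically. So $\int_0^\infty r^{mz-p}e(r,z)\,dr/r$ has at most a simple pole at $-\alpha$, and only if $\alpha\in(\N_0-p)/m$. Since $\int_0^\infty\psi(x/r)\,dr/r=1$, the proposition follows.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Heat trace expansion}\label{Heat}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
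By \eqref{resolventbound}, the semigroup $e^{-tA}$ exists and is holomorphic in $\Sigma^*$. For $t\in\Sigma^*$ put
\[ \cH f(t)=\frac{i\,\Gamma(\ell)}{2\pi}\,t^{1-\ell}\int_\Upsilon e^{-t\lambda}(-\lambda)^{-\ell}f(\lambda)\,d\lambda. \]
Here $\Upsilon$ is the positively oriented boundary of the union of a large disc and a sector slightly larger than $\Sigma$. Integration by parts and Hankel's formula give
\begin{equation}\label{Hankel}
 \Tr Pe^{-tA}=\cH\big[\Tr P(1-A/\lambda)^{-\ell}\big],\qquad
 \cH\big[(-\lambda)^z\big]=\frac{\Gamma(\ell)}{\Gamma(\ell-z)}\,t^{-z}.
\end{equation}
Define
\begin{equation}\label{defak}
 a_k(t)=t^{-\alpha}\,\cH\big[e_{\alpha0}(V(\lambda))(-\lambda)^{-\alpha}\big],\qquad \alpha=(k-p)/m .
\end{equation}
Note that $e_{\alpha0}(V(\lambda))$ is a rational function of $\log(-\lambda)$ and finitely many complex powers of $-\lambda$. Move $\Upsilon$ to the boundary of $\Sigma\cup\{|\lambda|\le1/|t|\}$. There $|e^{-t\lambda}|\le e$, and $\ell+\alpha>1$, so $a_k(t)$ is bounded for small $t\in\Sigma^*$.

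\begin{theorem}\label{thm:heat}
Let $p<m$, let $A\in x^{-m}\Diff_b^m(M)$ with domain $\cD_W$ satisfy \textup{(H1)} and \textup{(H2)}, and let $P\in x^{-p}\Psi_b^{m'}(M)$. There are constants $b_k,\beta_k,c_k,\gamma_k,\delta_k$ with the following property. For every $N$ there is $K_N$ such that $\Tr Pe^{-tA}$ differs by $O(|t|^N)$ from the sum of the terms of \eqref{expansion} with exponent at most $N$, uniformly for small $t\in\Sigma^*$ with
\[ \dist(t,\partial\Sigma^*)\ge K_N|t|^{m/(m-1)}\log(1/|t|). \]
The $a_k(t)$ are the bounded functions \eqref{defak}. They are constant if $V(\lambda)$ is constant, in particular under the hypotheses of \cite[Th.~5.1]{GL}.
\end{theorem}
\begin{proof}
By \eqref{termres} and \eqref{Hankel}, for fixed $V$ the map $\cH$ sends the terms with exponent $\alpha$ to
\begin{equation}\label{heatres}
 \Res_{z=-\alpha}t^{-z}\Gamma(z)Z(z).
\end{equation}
By Proposition~\ref{prop:poles}, the order of this pole is at most the number of sets among $\N_0$, $(\N_0-p)/m$ and $\{z_k\}$ that contain $\alpha$. Replacing $V$ by $V(\lambda)$ changes only the terms \eqref{defak}. So $\cH E^N$ is a partial sum of a series of the form \eqref{expansion}.

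It remains to estimate $\cH f$ for $f=\Tr P(1-A/\lambda)^{-\ell}-E^{N+1}$. Let $\vt(r)=K'r^{-1/m}\log r$. If $K'$ is large, Theorem~\ref{thm:resolvent} gives $f=O(|\lambda|^{-N-1})$ for all large $\lambda$ that make an angle of at least $\vt(|\lambda|)$ with $\Sigma$. Deform $\Upsilon$ into the two curves
\[ \lambda=re^{i(\phi_\pm\pm\vt(r))},\qquad r\ge1/|t|, \]
joined by an arc of $|\lambda|=1/|t|$. On the arc $|e^{-t\lambda}|\le e$. With $d=\dist(t,\partial\Sigma^*)=\min_\pm\Re(te^{i\phi_\pm})$, on the curves
\[ \Re(t\lambda)\ge r\big(d-|t|\vt(r)\big). \]
Let $r_*=(K'|t|)^{-m/(m-1)}$. For $r\le r_*$ we have $r|t|\vt(r)\le\log r$, so $|e^{-t\lambda}|\le r$. For $r\ge r_*$ we have $|t|\vt(r)\le r_*^{-1}\log r_*\le d$ if $K_N$ is large, so $|e^{-t\lambda}|\le1$. Therefore
\[ |\cH f(t)|\le C|t|^{N+1}+C|t|^{1-\ell}\int_{1/|t|}^\infty r^{-\ell-N}\,dr=O(|t|^N).\qedhere \]
\end{proof}

\subsection*{The logarithmic coefficients}

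\begin{theorem}\label{thm:coeff}
Let $\Gamma_0(z)$ denote the regular value of $\Gamma$ at $z$. For every domain in Theorem~\ref{thm:heat} one can take
\begin{align*}
 \beta_k&=-\frac{(-1)^k}{m\,k!}\big(\Tr_\sigma(PA^k)+\Tr_\partial(PA^k)\big),\\
 \gamma_k&=-\frac{\Gamma_0(-z_k)}{m^2}\Tr_{\partial,\sigma}(PA^{z_k}),\qquad
 \delta_k=\frac{(-1)^{z_k}}{2m^2\,z_k!}\Tr_{\partial,\sigma}(PA^{z_k}),
\end{align*}
where $\delta_k=0$ if $z_k\notin\N_0$.
\end{theorem}
\begin{proof}
Simple poles give no logarithms in \eqref{heatres}. By Proposition~\ref{prop:poles} we may therefore replace $Z(z)$ by $\int_MF(z)|_\Delta$. By \eqref{functionals}, near $z=-k$,
\begin{equation}\label{Laurent}
 \int_MF(z)|_\Delta=\frac{\Tr_{\partial,\sigma}(PA^k)}{m^2(z+k)^2}+\frac{\Tr_\sigma(PA^k)+\Tr_\partial(PA^k)}{m(z+k)}+O(1).
\end{equation}
At any other point $-\alpha$, the coefficient of $(z+\alpha)^{-2}$ is likewise $m^{-2}\Tr_{\partial,\sigma}(PA^\alpha)$. Multiply by $\Gamma(z)$, whose residue at $-k$ is $(-1)^k/k!$, and by
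\[ t^{-z}=t^\alpha\big(1-(z+\alpha)\log t+\tfrac12(z+\alpha)^2(\log t)^2+\cdots\big).\qedhere \]
\end{proof}

\begin{remark}
With $\gamma$ denoting Euler's constant, the logarithmic terms of order $t^0$ are
\[ \frac{\Tr_{\partial,\sigma}(P)}{2m^2}(\log t)^2-\Big(\frac{\Tr_\sigma(P)+\Tr_\partial(P)}m-\frac{\gamma\Tr_{\partial,\sigma}(P)}{m^2}\Big)\log t. \]
They can be read off from the heat trace if $V(\lambda)$ is constant, and also if $p\le0$, since the terms with $a_k(t)$ are then bounded. The formulas for $\beta_k$ and $\gamma_k$ are those of \cite[Th.~5.2]{GL}. In the arXiv version of that theorem, $\delta_k$ has the factor $-1$ where we find $\frac12$, and the coefficient of $\log t$ has $1$ in place of $\Gamma_0(0)=-\gamma$.
\end{remark}

\subsection*{The wave trace}
Let $A\ge0$ be selfadjoint for a smooth positive $b$-density, and assume (H1) and (H2) with $\Sigma=[0,\infty)$, cf.\ Lemma~\ref{lem:sa}. Let $u_j$ be an orthonormal basis of eigenfunctions with eigenvalues $\lambda_j=\mu_j^m$, and let $\pi_j=\langle Pu_j,u_j\rangle$.

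\begin{theorem}\label{thm:wave}
There is $s_0>0$ such that $\Tr Pe^{-isA^{1/m}}=\sum_j\pi_je^{-is\mu_j}$ is smooth for $0<|s|<s_0$ and conormal at $s=0$. More precisely, the $E^N$ determine symbols $f_N$, of order independent of $N$, with the following property. If $\hat\chi\in C_c^\infty(-s_0,s_0)$ is constant near $0$, then for each $N'$ and all large $N$,
\begin{equation}\label{wave}
 \sum_j\pi_j\chi(\mu-\mu_j)=\hat\chi(0)f_N(\mu)+O(\mu^{-N'})\quad\text{as }\mu\to+\infty.
\end{equation}
If $V(\lambda)$ is constant, the $f_N$ are the partial sums of a series
\[ \sum_{k=0}^\infty a_k'\,\mu^{p-1-k}+\sum_{k=0}^\infty(c_k'+\gamma_k'\log\mu)\,\mu^{m'+n-1-k}, \]
whose part of order $-1$ is $\mu^{-1}\big(\Tr_{\partial,\sigma}(P)\log\mu+\Tr_\sigma(P)+\Tr_\partial(P)\big)$.
\end{theorem}
\begin{proof}
The number of $\mu_j\le\mu$ grows polynomially, and $\sum|\pi_j|(1+\lambda_j)^{-\ell}<\infty$. The meromorphic function
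\[ G(\lambda)=\sum_j\Big(\frac{1+\lambda}{1+\lambda_j}\Big)^{\ell-1}\frac{\pi_j}{\lambda_j-\lambda} \]
satisfies $G^{(\ell-1)}=\Gamma(\ell)\Tr P(A-\lambda)^{-\ell}$. Integrate the remainder in Theorem~\ref{thm:resolvent} from $-\infty$ along the real axis and then along a circular arc, on which $\sd$ does not increase. We obtain an $(\ell-1)$-fold primitive $G_N$ of $\Gamma(\ell)(-\lambda)^{-\ell}E^N$ with
\[ G-G_N=O\big(|\lambda|^{-N}+|\lambda|^{C_0}e^{-c\,\sd(\lambda)}\big). \]
As subspaces, $V(e^{ia}\lambda)=T(e^{-ia/m},(-\lambda)^{-1/m})V(\lambda)$. So $V(\lambda)$ continues holomorphically and boundedly through a fixed angle past each edge of $\Lambda$. Hence $G_N(\tau^m\pm i0)$ continues to a sector around the positive $\tau$-axis, with a polynomial bound whose degree is independent of $N$. Thus
\[ f_N(\tau)=\frac{m\tau^{m-1}}{2\pi i}\big(G_N(\tau^m+i0)-G_N(\tau^m-i0)\big) \]
is a symbol.

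Let $s_0=c/2$. Consider a rectangle with horizontal sides $\Im\tau=\pm K'\log\mu$, and with vertical sides near $\mu/2$ and $2\mu$ at distance at least $\mu^{-C}$ from all $\mu_j$. Modulo $O(\mu^{-\infty})$, the sum in \eqref{wave} is the clockwise integral
\[ \frac1{2\pi i}\oint\chi(\mu-\tau)\,m\tau^{m-1}G(\tau^m)\,d\tau \]
over its boundary. In the rectangle $|\chi(\mu-\tau)|\le C_k(1+|\mu-\tau|)^{-k}\mu^{s_0K'}$, so the vertical sides contribute $O(\mu^{-\infty})$. On the horizontal sides $\sd(\tau^m)\ge K'\log\mu$. Replacing $G$ by $G_N$ there costs
\[ O\big(\mu^{m+s_0K'}(\mu^{-mN}+\mu^{mC_0-cK'})\big). \]
This is $O(\mu^{-N'})$ if we choose first $K'$ and then $N$ large. Moving the two sides to the real axis leaves $\int_{\mu/2}^{2\mu}\chi(\mu-\tau)f_N(\tau)\,d\tau$. All higher moments of $\chi$ vanish, so Taylor's formula gives \eqref{wave}. As $\mu\to-\infty$ the sum decays rapidly. The assertions on the wave trace follow by taking Fourier transforms.

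If $V(\lambda)$ is constant, \eqref{termres} shows that up to a polynomial $G_N$ is a sum of residues of $\Gamma(z)\Gamma(1-z)(-\lambda)^{z-1}Z(z)$. By the reflection formula, $f_N(\mu)$ is the corresponding sum of residues of $m\mu^{mz-1}Z(z)$. Now apply Proposition~\ref{prop:poles} and \eqref{Laurent}.
\end{proof}

\subsection*{Sharpness}
For even $m$, the $(m/2)$-th power of the Dirichlet Laplacian on $[0,\pi]$, conjugated by $x^{1/2}$, satisfies (H1) and (H2) with $\Sigma=[0,\infty)$ and constant $V(\lambda)$. Its heat trace is $\sum_{k\ge1}e^{-tk^m}$.

\begin{proposition}\label{prop:sharp}
For every $K$ there is $N$ such that no finite linear combination of terms $t^\alpha\log^jt$ approximates $\sum_{k\ge1}e^{-tk^m}$ within $O(|t|^N)$ as $t\to0$ in the region $\Re t\ge K|t|^{m/(m-1)}\log(1/|t|)$.
\end{proposition}
\begin{proof}
Take $\varphi\in C_c^\infty(1,2)$ with integral $1$, and $b$ with $\sum_{j\ne0}\sup_{|\xi|\ge b|j|}|\hat\varphi(\xi)|\le\frac14$. For a large integer $q$ let $t=d+ibq^{1-m}s$, where $1\le s\le2$ and $d=K'q^{-m}\log q$. These points lie in the region if $K'$ is large. Integrate against $\varphi(s)e^{ibqs}ds$. Each term $t^\alpha\log^jt$ gives $O(q^{-\infty})$, while the heat trace gives
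\[ \sum_{k\ge1}e^{-dk^m}\hat\varphi\big(bq^{1-m}(k^m-q^m)\big). \]
The term $k=q$ equals $q^{-K'}$. The argument of $\hat\varphi$ has modulus at least $b|k-q|$, and $e^{-dk^m}\le2q^{-K'}$ for $|k-q|\le\sqrt q$. So the sum has modulus at least $\frac12q^{-K'}-O(q^{-\infty})$. Any $N>K'/(m-1)$ will do.
\end{proof}

Finally, neither hypothesis can simply be relaxed. In (H1) the numerical range cannot be replaced by the spectrum. With $D_y=-i\partial_y$ on the circle, the principal symbol of $\left(\begin{smallmatrix}D_y^2&D_y^2\\D_y&D_y^2\end{smallmatrix}\right)$ has positive spectrum. Yet the operator has the eigenvalues $k^2\pm ik^{3/2}$, $k\in\N$, so Theorem~\ref{thm:resolvent} fails for it. The next example shows that selfadjointness cannot replace (H2).

\begin{proposition}
There is a nonnegative selfadjoint extension of an elliptic cone operator of order $4$ whose wave trace is singular at every point of $[0,2]$.
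\end{proposition}
\begin{proof}
Let $A'=-\partial_x^2-\frac54x^{-2}$ in $L^2(0,1)$, with the selfadjoint boundary conditions $u(1)=0$ and $u=cx^{1/2}\cos\log x+o(x^{1/2})$ at $0$. Let $A=(A')^2$. The positive eigenvalues $\xi_j^2$ of $A'$ are given by
\[ \Re\{\Gamma(1+i)(\xi/2)^{-i}J_i(\xi)\}=0. \]
The negative eigenvalues $-\xi_j'^2$ are given by the same equation with $I_i$ in place of $J_i$. The asymptotics of the Bessel functions at infinity yield $\xi_{j+1}-\xi_j\to\pi$ and $\xi'_{j+1}/\xi'_j\to e^\pi$. The nonzero $\mu_j$ are the $\xi_j$ together with the $\xi_j'$.

Let $\hat\chi\ge0$ be nonzero and supported in any given subinterval of $(0,2)$. By Poisson summation $\sum_{j\in\mathbb Z}\chi(\mu-\pi j)=0$ for all $\mu$, so $\sum_j\chi(\mu-\xi_j)\to0$ as $\mu\to\infty$. Hence $\sum_j\chi(\mu-\mu_j)\to\chi(0)>0$ along $\mu=\xi_k'$. The wave trace is therefore not smooth on that subinterval.
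\end{proof}

\end{document}
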